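# Sharp Space and Time Scales of Monotone Difference Methods for Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract**

An explicit difference method for the diffusion equation obeys the maximum principle when its weights are non negative. At high order this restricts both the scaling parameter $\gamma=D\Delta t/(\Delta x)^2$ and the radius $R$ of the stencil. We determine both restrictions asymptotically. In every space dimension, the smallest values compatible with non negative weights and order $2n$ are $\gamma=\kappa n+O(\log n)$ and $R=\lambda n+O(n^{1/3}\log^{2/3}n)$. The constants $\kappa\approx0.0914$ and $\lambda\approx1.016$ are given by elliptic integrals and do not depend on the dimension. Both limits are reached by the same method, a least squares correction of the sampled heat kernel on a ball. We also find the smallest radius for every larger fixed value of $\gamma/n$. Since $\lambda>1$, the positivity hypothesis in the convergence theorem of Dilão and Sainhas, which they verified up to width $N=23$, fails for all large $N$.

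## 1 - Introduction

In simulations of reaction-diffusion systems, the diffusion step should keep concentrations non negative, and it should not impose the symmetry of the lattice on the computed patterns. The first demand calls for non negative weights, and the second for a high order of accuracy. This paper determines the cost of meeting both.

Consider the equation $\partial\phi/\partial t=D\nabla^2\phi$ in $\mathbf R^d$, and an explicit method

$$v(x,t+\Delta t)=\sum_{j\in\mathbf Z^d}p_j\,v(x+j\Delta x,t)\tag{1.1}$$

with finitely many non zero weights. Its *radius* $R$ is the largest Euclidean length $|j|$ with $p_j\ne0$. It is *monotone* if all $p_j\ge0$. Throughout the paper we write

$$\gamma=\frac{D\Delta t}{(\Delta x)^2},\qquad \tau=2\gamma,\qquad w(y)=(2\pi\tau)^{-d/2}e^{-|y|^2/2\tau}.$$

The exact solution satisfies $\phi(x,t+\Delta t)=\int\phi(x+y\Delta x,t)w(y)\,dy$. Accordingly, we say that (1.1) has *order $2n$* if

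$$\sum_jp_jP(j)=\int_{\mathbf R^d}P(y)w(y)\,dy\quad\text{for all polynomials $P$ of total degree}\le2n+1.\tag{1.2}$$

For initial data with $2n+2$ bounded derivatives, Taylor's formula then bounds the error of one step by $O((\Delta x)^{2n+2})$. A monotone method does not increase the *sup* norm. Hence its error on a bounded time interval, including all lattice anisotropy, is $O((\Delta x)^{2n})$.

### 1.1 - Problems with the positivity of high order methods

For $d=1$ and odd $N$, Dilão & Sainhas [1998, Theorem A] considered the weights $p_{\pm i}=\gamma\alpha_i/i^2$, $1\le i\le N$. They showed that (1.2) can be solved with $n=N+1$ for a special value $\gamma=\gamma_N$. (Their exponent $2(N+2)$ is that of the error of one step.) Their convergence statement assumes that the $\alpha_i$ and the central weight $p_0$ are non negative. They verified this numerically up to $N=23$, and took it as evidence for convergence as $N\to\infty$. Their Theorems B and C, for $d=2,3$, rest on similar hypotheses.

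Chin [2013] gave closed formulas for the one-dimensional methods of order $2n$ and radius $n$, for any $\gamma$, and found their stability ranges for $n\le4$. Equations (1.2) with $p_j\ge0$ also define the velocity sets of lattice Boltzmann models, where $\tau$ is the squared speed of sound. In that setting they have been solved order by order [Shan, 2016]. Ye *et al.* [2019] list one-dimensional solutions up to $n=7$, and Spiller & Dünweg [2020] construct models in several dimensions up to $n=5$.

For large $n$, the classical separation theorem gives necessary conditions [Szegő, 1975, §3.41]. A positive rule must have nodes between consecutive zeros of the scaled Hermite polynomial of degree $n$, and beyond its extreme zeros. This yields $\gamma\ge(1/(2\pi^2)-o(1))n$ and $R\ge(2/\pi-o(1))n$. These bounds do not exclude the methods above, and neither is sharp. To our knowledge, the sharp conditions have not been determined in any dimension.

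### 1.2 - Summary of results and plan of the paper

Let $\delta_n=n^{1/3}(\log n)^{2/3}$. In Sec. 2.1 we define an explicit function $b$ and constants $\kappa>0$ and $\lambda>1$. For large $n$, bounded $\gamma/n$, and any $d$, we prove:

a) If $\gamma<\kappa n-C\log n$, there is no monotone method of order $2n$, of any radius.

b) If $R<\tau b(n/\tau)-C\delta_n$, there is no monotone method of order $2n$ and radius $R$.

c) If $\gamma\ge\kappa n+C\log n$ and $R\ge\tau b(n/\tau)+C\delta_n$, there is a method of order $2n$ whose weights are strictly positive in the ball $|j|\le R$ and zero outside it.

Statements a) and b) are proved for $d=1$ in Theorem A of Sec. 2.2. In Sec. 2.3 we prove c) (Theorem B), transfer a) and b) to every dimension, and deduce the optimal scales (Theorem C). Sec. 3 discusses the scope of the results.

Several ingredients come from earlier work. The density $\rho$ of Sec. 2.1 is, up to scaling, the equilibrium density of Douglas & Kazakov [1993], studied rigorously by Lévy & Maïda [2015] and Liechty & Wang [2016]. We derive the properties of it that we need. The use of constrained equilibrium measures for polynomials on a grid is due to Rakhmanov [1996; 2007] and Dragnev & Saff [1997]. Polynomials that are non negative on the integers are the standard test functions for lattice moment problems [Infusino *et al.*, 2017]. Positive quadrature weights were obtained by least squares by Wilson [1970] and Huybrechs [2009]. The new steps are the identification of the threshold, the test polynomials that make it sharp, and the passage to a ball in $\mathbf Z^d$ with no loss in the constants.

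## 2 - Main Results

### 2.1 - The critical constants

Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and put $k'=\sqrt{1-k^2}$ and $J=2E-k'^2K$. The usual differentiation formulas give

$$\frac{dK}{dk}=\frac{E-k'^2K}{kk'^2}>0,\qquad\frac{dJ}{dk}=k'^2\frac{dK}{dk}.$$

So, as $k$ goes from $0$ to $1$, $J$ increases from $\pi/2$ to $2$ and $KJ$ increases from $\pi^2/4$ to infinity. To each $\nu\ge0$ we associate non negative numbers $k,a,b,s$ by

$$\begin{aligned}&k=a=s=0,\quad b=2\sqrt\nu,&&\text{if }\nu\le\pi^2/4,\\ &KJ=\nu,\quad b=2K,\quad a=kb,\quad s^2=4K(K-E),&&\text{if }\nu>\pi^2/4.\end{aligned}\tag{2.1}$$

These are continuous in $\nu$, the functions $k,a,b$ are non decreasing, and

$$a^2+b^2-2s^2=4\nu.\tag{2.2}$$

The ratio $b(\nu)/\nu$ equals $2/\sqrt\nu$ or $2/J$, so it is decreasing and larger than $1$. The ratio $b(\nu)^2/\nu$ equals $4$ or $4K/J$, and it is non decreasing because $J\ge k'^2K$. Therefore

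$$b(\nu_1)^2+\dots+b(\nu_d)^2\le b(\nu)^2\quad\text{if}\quad\nu_1+\dots+\nu_d\le\nu.\tag{2.3}$$

For $\nu>0$ and $z$ in the closed upper half plane, let $S(z)=\sqrt{(z^2-a^2)(z^2-b^2)}$, with $S(z)\sim z^2$ at infinity, and define

$$g(z)=-\int_b^z\frac{t^2-s^2}{S(t)}\,dt,\qquad u(z)=\operatorname{Re}\int_b^zg(t)\,dt.$$

**Lemma 1.** *There is an even function $0\le\rho\le1$, positive exactly on $(-b,b)$, equal to $1$ on $(-a,a)$, and of integral $2\nu$, such that*

$$g(z)=\int\frac{\rho(x)\,dx}{z-x}-z,\qquad u(z)=\int\log|z-x|\,\rho(x)\,dx-\tfrac12\operatorname{Re}z^2-\ell,\tag{2.4}$$

*where $\ell$ is a constant. On the real axis $u$ is even, $u\ge0$ on $[0,a]$, $u=0$ on $[a,b]$, and*

$$-\frac{(x-b)\sqrt{x^2-b^2}}{k'}\le u(x)\le-\frac{k'(x^2-b^2)^{3/2}}{3x}\qquad(x\ge b).\tag{2.5}$$

*For bounded $\nu$, and $y$ in a compact subset of $(0,\infty)$, there is a uniform constant $c>0$ such that*

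$$u(x+iy)\le u(iy)-cx^2\qquad(x\in\mathbf R).\tag{2.6}$$

*Proof:* We have $S=i|S|$ on $(a,b)$ and $S=-|S|$ on $(0,a)$. Hence $g=-i\pi\rho$ on $[a,b]$, where

$$\rho(x)=\frac1\pi\int_x^b\frac{t^2-s^2}{|S(t)|}\,dt.$$

If $a=0$, this is $\sqrt{b^2-x^2}/\pi\le1$. If $a>0$, the standard elliptic integrals and Legendre's relation give

$$\int_0^a\frac{t^2-s^2}{|S|}dt=b(K-E)-\frac{s^2K}b=0,\qquad\int_a^b\frac{t^2-s^2}{|S|}dt=bE(k')-\frac{s^2K(k')}b=\pi.$$

So $0<s<a$, and $\rho$ decreases from $1$ to $0$ on $[a,b]$. On $[0,a]$ we get

$$g(x)=-i\pi+\int_0^x\frac{t^2-s^2}{|S(t)|}\,dt.$$

The last integral first decreases and then returns to zero, so it is non positive. Since $u'=\operatorname{Re}g$, this proves the claims about $u$ on $[0,b]$.

In both cases $g(0)$ is imaginary and $g'$ is real on the imaginary axis. Thus $g$ is imaginary on that axis, and $g(-\bar z)=-\overline{g(z)}$. Define $\rho=-\operatorname{Im}g/\pi$ on all of $\mathbf R$. By (2.2), $g'(z)=-1-2\nu z^{-2}+O(z^{-4})$, and so

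$$g(z)=-z+2\nu/z+O(z^{-3}).$$

There is no constant term because $g$ is real on $(b,\infty)$ and imaginary on the imaginary axis. The bounded harmonic function $\operatorname{Im}(g+z)$ is the Poisson integral of $-\pi\rho$. This gives (2.4) and $\int\rho=2\nu$.

For $t>b$ we have $k'^2t^2\le t^2-a^2\le t^2-s^2\le t^2$. Integrating in the definition of $g$,

$$k'\sqrt{x^2-b^2}\le-g(x)\le\sqrt{x^2-b^2}/k'\qquad(x\ge b).$$

A second integration, with $\sqrt{t^2-b^2}\ge(t/x)\sqrt{t^2-b^2}$ for $t\le x$, gives (2.5).

Finally, for $z=x+iy$ in the open first quadrant,

$$\operatorname{Re}g(z)=\frac{4xy}\pi\int_0^\infty\frac{t\operatorname{Re}g(t)}{|z^2-t^2|^2}\,dt.$$

This is the Poisson formula for odd boundary data. It holds for the bounded function $\operatorname{Re}(g+z)$, and by residues it holds for $\operatorname{Re}z$. The integrand is non positive. For $x+2b+1\le t\le x+2b+2$ we have $\operatorname{Re}g(t)\le-k't/2$, while $|z-t|$ and $|z+t|/t$ are bounded. Hence $\partial_xu=\operatorname{Re}g\le-2cx$, which gives (2.6). This proves Lemma 1.

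We extend $u$ to the whole plane by (2.4). The derivative of $u(iy)-2\pi y$, for $y\ge0$, is

$$\pi\rho(0)-2\pi+\int_0^y\frac{(t^2+s^2)\,dt}{\sqrt{(t^2+a^2)(t^2+b^2)}}.$$

The integrand equals $-g'(it)$ and lies between $t^2/(t^2+b^2)$ and $1$. So $u(iy)-2\pi y$ has a unique minimum point $\eta$, with $\pi\le\eta\le2\pi+\pi b/2$ and $g(i\eta)=-2\pi i$. We put

$$\psi(\nu)=u(i\eta)-2\pi\eta=\min_{y\ge0}\big(u(iy)-2\pi y\big).\tag{2.7}$$

To evaluate $\psi$, let $\Phi(z)=\int_b^zg+2\pi iz$. The function $\Phi-z\Phi'$ vanishes at $b$ and has real part $\psi$ at $i\eta$. By (2.2), it has the same derivative as $S/2+\nu\log(2z^2-a^2-b^2+2S)$. Thus, for $\nu\ge\pi^2/4$,

$$\int_0^\eta\frac{(t^2+s^2)\,dt}{\sqrt{(t^2+a^2)(t^2+b^2)}}=\pi,\qquad\psi(\nu)=\nu\log\frac{B+A}{B-A}-\frac{AB}2,\tag{2.8}$$

where $A=\sqrt{\eta^2+a^2}$ and $B=\sqrt{\eta^2+b^2}$. In particular, $\psi$ is continuous in this range.

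**Lemma 2.** *For $0<\nu_1<\nu_2$,*

$$\psi(\nu_2)-\psi(\nu_1)\ge2(\nu_2-\nu_1)\operatorname{arsinh}\big(\pi/b(\nu_2)\big).\tag{2.9}$$

*The function $\psi$ has a unique positive zero $\nu_*$, and $\nu_*>\pi^2/4$.*

*Proof:* We compare the two potentials with a Green function, in the spirit of Buyarov & Rakhmanov [1999]. Subscripts $1$ and $2$ refer to $\nu_1$ and $\nu_2$. Both densities equal $1$ on $(-a_1,a_1)$, so $u_2-u_1$ is harmonic outside $X=\{x\in\mathbf R:a_1\le|x|\le b_2\}$. On $X$ we have $u_2\ge0\ge u_1$.

Let $G$ be the Green function of the complement of $[-b_2,b_2]$, with pole at infinity, extended by zero. It is subharmonic in the plane. The function $u_2-u_1-2(\nu_2-\nu_1)G$ is continuous, bounded, superharmonic outside $X$, and non negative on $X$. Hence it is non negative everywhere. At the point $i\eta_2$ we have $G=\operatorname{arsinh}(\eta_2/b_2)$, and (2.9) follows from (2.7) and $\eta_2\ge\pi$.

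For $\nu=\pi^2/4$ we have $u(0)=0$, so $\psi<0$. For larger $\nu$ we have $b(2\nu)\le8\nu/\pi$, so (2.9) bounds $\psi(2\nu)-\psi(\nu)$ below by a positive constant. Therefore $\psi\to\infty$. This proves Lemma 2.

The critical constants are

$$\kappa=\frac1{2\nu_*},\qquad\lambda=\frac{b(\nu_*)}{\nu_*}.\tag{2.10}$$

Since $\nu_*>\pi^2/4$ and $\pi/2<J<2$, they satisfy

$$0<\kappa<2/\pi^2,\qquad1<\lambda<4/\pi.\tag{2.11}$$

Tab. 1 shows two evaluations of (2.1) and (2.8). Interpolation gives $\nu_*\approx5.470$, $\kappa\approx0.0914$ and $\lambda\approx1.016$. No proof uses these decimal values.

| $k'^2$ | $K$ | $E$ | $\nu$ | $\eta$ | $\psi$ | $b/\nu$ |
|---|---|---|---|---|---|---|
| 0.066 | 2.77515 | 1.07551 | 5.4611 | 4.5257 | $-0.042$ | 1.0163 |
| 0.065 | 2.78245 | 1.07460 | 5.4768 | 4.5221 | $+0.030$ | 1.0161 |

**Table 1:** Values on either side of $\nu_*$, obtained by hand from truncated expansions for small $k'$.

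### 2.2 - One space dimension

We first obtain three estimates for polynomials on $\mathbf Z$. In them, $\tau\ge2$, $m\ge1$ is an integer, and the objects of Sec. 2.1 are taken at $\nu=m/(2\tau)$. We assume $\nu\le3\nu_*$. The letters $c$ and $C$ denote positive constants, independent of $m$ and $\tau$, whose values may change from line to line.

Let $\mu$ be the measure with density $\rho(x/\tau)$. It has mass $m$ and support $[-\tau b,\tau b]$. We call a monic polynomial $Q$ of degree $m$ *adapted* if its zeros lie in $[-\tau b-1,\tau b+1]$ and, for every $x$, the number of zeros in $(-\infty,x]$ differs from $\mu((-\infty,x])$ by at most $4$. Zeros are counted with multiplicity. We then put

$$q(z)=\tau^{-m}e^{-\tau\ell}\,Q(z)\,e^{-z^2/2\tau}.$$

**Lemma 3.** *If $Q$ is adapted, then $|q(z)|\le\tau^Ce^{\tau u(z/\tau)}$ for all $z$, and $|q(z)|\ge\tau^{-C}e^{\tau u(z/\tau)}$ if $z$ is at distance at least $1$ from the zeros. For $\operatorname{Im}z>0$,*

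$$|q'(z)/q(z)-g(z/\tau)|\le4\pi/\operatorname{Im}z.\tag{2.12}$$

*Proof:* Let $\sigma$ be the counting measure of the zeros, minus $\mu$. It has total mass zero, and its distribution function is bounded by $4$. Integration by parts bounds $|\int h\,d\sigma|$ by $4$ times the variation of $h$ on $[-\tau b-1,\tau b+1]$. With $h(x)=1/(z-x)$, this and (2.4) give (2.12).

Next take $h(x)=\log\max(|z-x|,1)$, whose variation on this interval is at most $2\log(2\tau b+3)$. Replacing $h$ by $\log|z-x|$ changes $\int h\,d\mu$ by at most $2$, since $\rho\le1$. The same replacement can only decrease the sum over the zeros, and leaves it unchanged if they are all at distance at least $1$ from $z$. Formula (2.4) now gives both bounds. This proves Lemma 3.

By Lemmas 1 and 3,

$$|q(x)|\ge\tau^{-C}\quad\text{for real }|x|\le\tau b+3\text{ at distance at least $1$ from the zeros.}\tag{2.13}$$

For $f(z)=P(z)e^{-z^2/2\tau}$, with $P$ a real polynomial, write $\|f\|=\max_{j\in\mathbf Z}|f(j)|$. Poisson summation and a shift of contour give the usual error formula of the trapezoidal rule [Trefethen & Weideman, 2014],

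$$\mathcal E(f):=\sum_{j\in\mathbf Z}f(j)-\int_{\mathbf R}f=2\operatorname{Re}\int_{\operatorname{Im}z=\tau\eta}\frac{f(z)e^{2\pi iz}}{1-e^{2\pi iz}}\,dz.\tag{2.14}$$

**Lemma 4.** *If $\deg P\le m$, then*

$$|f(z)|\le\tau^Ce^{\tau u(z/\tau)}\|f\|,\qquad|\mathcal E(f)|\le\tau^Ce^{\tau\psi(\nu)}\|f\|.\tag{2.15}$$

*Proof:* For $0\le i\le m$, choose $x_i\in[-\tau b,\tau b]$ with $\mu((-\infty,x_i])=i$. As $\rho\le1$, we have $x_{i+1}-x_i\ge1$. So the integers $t_i=\lfloor x_i\rfloor$ are distinct. Their counting function exceeds $\mu((-\infty,x])$ by an amount between $0$ and $2$. Thus each $Q_i(z)=\prod_{l\ne i}(z-t_l)$ is adapted. Lagrange's formula reads

$$f(z)=\sum_{i=0}^mf(t_i)\frac{q_i(z)}{q_i(t_i)},$$

and the first bound follows from Lemma 3 and (2.13). By (2.6), on the line $z=x+i\tau\eta$ it gives

$$|f(z)e^{2\pi iz}|\le\tau^Ce^{\tau\psi-cx^2/\tau}\|f\|.$$

Inserting this in (2.14) proves Lemma 4.

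The next lemma shows that the exponent $\psi$ is attained, and determines the sign of the error.

**Lemma 5.** *Let $Q$ be even and adapted. Let $H\ne0$ be a real even polynomial with only real zeros, of degree at most $\tau^{2/5}$, and put $f=Hq$. If $\tau$ exceeds an absolute constant, then $\mathcal E(f)$ has the sign of the non zero real number $f(i\tau\eta)$, and*

$$|\mathcal E(f)|\ge\tau^{-C}|H(i\tau\eta)|\,e^{\tau\psi(\nu)}.$$

*Proof:* Put $F(z)=f(z)e^{2\pi iz}$. On the line $\operatorname{Im}z=\tau\eta$ we have $|H'/H|\le\deg H/(\tau\eta)$. So, by (2.12), $F'/F=g(z/\tau)+2\pi i+O(\tau^{-3/5})$ on this line. For real $t$ it follows that

$$\frac{F(i\tau\eta+t\sqrt\tau)}{F(i\tau\eta)}=\exp\Big(\tau\int_0^{t/\sqrt\tau}\big(g(i\eta+\xi)+2\pi i\big)\,d\xi+O(\tau^{-1/10}|t|)\Big).$$

By (2.6), the modulus of this expression is at most $e^{-ct^2+C|t|}$. We have $g(i\eta)=-2\pi i$ and $\beta:=-g'(i\eta)\in[c,1]$, and (2.4) bounds $g''$ uniformly for $\operatorname{Im}z\ge\pi$. Hence the exponent is $-\beta t^2/2+o(1)$, uniformly for bounded $t$. The denominator in (2.14) tends uniformly to $1$. Therefore

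$$\mathcal E(f)=2\sqrt{2\pi\tau/\beta}\;f(i\tau\eta)\,e^{-2\pi\tau\eta}\,(1+o(1))$$

as $\tau\to\infty$, uniformly in $m$, $Q$ and $H$. The lower bound of Lemma 3 at $i\tau\eta$ completes the proof of Lemma 5.

We can now state the necessary conditions.

**Theorem A.** *Let $d=1$ and $\Gamma\ge1$. There are constants $C_A$ and $n_0$, depending only on $\Gamma$, such that every monotone method of order $2n$, with $n\ge n_0$, satisfies*

$$\gamma\ge\kappa n-C_A\log n.\tag{2.16}$$

*If also $\gamma\le\Gamma n$, then its radius satisfies*

$$R\ge\tau\,b(n/\tau)-C_A\delta_n.\tag{2.17}$$

*Remarks on Theorem A:* The weights need not be symmetric, and the stencil may have gaps. In (2.16) the radius is unrestricted, so no enlargement of the stencil compensates for a time step that is too small.

*Proof:* In each case we contradict (1.2) with a polynomial of degree at most $2n$ that is non negative on the stencil and has a negative Gaussian integral.

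*The test polynomial.* Let $n'$ be a positive integer with $n'/\tau\le3\nu_*$, and take $a,b,\mu$ for $m=2n'$. Choose $L\in\{\lceil\tau a\rceil,\lceil\tau a\rceil+1\}$ with the parity of $n'$. Then $L\le n'$, because $n'=\mu([0,\infty))\ge\tau a$. For $1\le i\le(n'-L)/2$, define $y_i\in(0,\tau b]$ by $\mu([0,y_i])=L+2i$, and put

$$Q(x)=\prod_{l=0}^{L-1}(x^2-l^2)\prod_i(x^2-y_i^2)^2.\tag{2.18}$$

This even polynomial has degree $2n'$, and its zeros lie in $[-\tau b-1,\tau b+1]$. For $x\ge0$, the number of its zeros in $(-\infty,x]$ is

$$n'+\min(L,\lfloor x\rfloor+1)+2\,\#\{i:y_i\le x\}.$$

With $Y=\mu([0,x])$, the second term is within $2$ of $\min(L,Y)$, and the third is within $2$ of $\max(Y-L,0)$. By symmetry, $Q$ is adapted.

At the integers, $Q$ is non negative, and it vanishes unless $|j|\ge L\ge\tau a$. For such $j$ we have $u(j/\tau)\le0$. So Lemma 3 and (2.5) give

$$q(j)\ge0\quad(j\in\mathbf Z),\qquad\sum_{j\in\mathbf Z}(1+j^2)q(j)\le\tau^C.\tag{2.19}$$

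In the rest of the proof, $c$ and $C$ may depend on $\Gamma$ but not on $C_A$. We choose $C_A$ first and $n_0$ afterwards.

*The scaling parameter.* Suppose that $\gamma<\gamma_0:=\kappa n-C_A\log n$. Composing the method with itself $\lfloor\gamma_0/\gamma\rfloor$ times gives a monotone method with scaling parameter in $[\gamma_0/2,\gamma_0]$. It still has order $2n$, since the moments of a convolution up to a given degree depend only on those of its factors. We may thus assume $\gamma_0/2\le\gamma\le\gamma_0$. Then $\tau$ is comparable to $n$, and $n/\tau\le3\nu_*$.

Take $n'=n-1$. We have $n'-\tau\nu_*\ge2\nu_*C_A\log n-1$, so Lemma 2 gives $\tau\psi(n'/\tau)\ge cC_A\log n$. Since $z^2$ is negative on the imaginary axis, we can choose $H=1$ or $H=x^2$ so that $f=Hq$ is positive at $i\tau\eta$. By (2.19) and Lemma 5,

$$\int f=\sum_jf(j)-\mathcal E(f)\le\tau^C-\tau^{-C}n^{cC_A}<0$$

when $C_A$ is large. But $HQ$ has degree at most $2n$ and is non negative on $\mathbf Z$. This contradicts (1.2) and proves (2.16).

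*The radius.* Now let $\gamma\le\Gamma n$ and $\nu=n/\tau$. By (2.16), $1/(2\Gamma)\le\nu\le2\nu_*$. Hence $n<\tau b(\nu)\le B_0n$, where $B_0=2\sqrt{2\Gamma}$. Suppose that $R<M:=\tau b(\nu)-C_A\delta_n$. Put

$$r=\Big\lfloor\frac{C_A\delta_n}{2B_0}\Big\rfloor-2,\qquad n'=n-r-2,\qquad\epsilon=\frac{C_A\delta_n}{2M}.$$

Since $b(\nu)/\nu$ is decreasing,

$$\tau b(n'/\tau)\ge\frac{n'}n\,\tau b(\nu)\ge\tau b(\nu)-B_0(r+2)\ge M(1+\epsilon).$$

Let $Q$ be given by (2.18) for this $n'$, let $T_r$ be the Chebyshev polynomial, and put

$$H(x)=x^{2e}(M^2-x^2)\,T_r(x/M)^2.$$

Here $e\in\{0,1\}$ is chosen so that $f=Hq$ is positive at $i\tau\eta$. For large $n$ we have $\deg H\le2r+4\le\tau^{2/5}$, so Lemma 5 gives $\mathcal E(f)>0$.

By (2.19), the integers $|j|\le M$ contribute at most $M^4\tau^C$ to $\sum f(j)$. All other terms are non positive. At $j_0=\lceil\tau b(n'/\tau)\rceil+2$, we have $q(j_0)\ge\tau^{-C}$ by (2.13). As $\epsilon\le1$ for large $n$, we also have

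$$-H(j_0)\ge T_r(1+\epsilon)^2\ge\tfrac14e^{2r\sqrt\epsilon}\ge\tfrac14\,n^{cC_A^{3/2}},$$

where we used $\delta_n^{3/2}=\sqrt n\log n$. For large $C_A$ this term dominates, and

$$\int f<\sum_jf(j)<0.$$

But $HQ$ has degree at most $2n$ and is non negative at all integers $|j|\le M$. This contradicts (1.2), and the proof of Theorem A is complete.

### 2.3 - Any number of space dimensions

A tensor product of one-dimensional methods occupies a cube, which increases the radius by a factor $\sqrt d$. Inequality (2.3) allows us to avoid this loss. We look for weights of the form

$$p_j=w(j)(1+\varepsilon_j)\quad(|j|\le R),\qquad p_j=0\quad(|j|>R),\tag{2.20}$$

where the corrections solve the linear system

$$\sum_{|j|\le R}w(j)(1+\varepsilon_j)P(j)=\int_{\mathbf R^d}Pw,\qquad\deg P\le2n.\tag{2.21}$$

**Theorem B.** *Let $d\ge1$ and $\Gamma\ge1$. There are constants $C_B$ and $n_0$, depending only on $d$ and $\Gamma$, with the following property. If $n\ge n_0$,*

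$$\kappa n+C_B\log n\le\gamma\le\Gamma n\qquad\text{and}\qquad R\ge\tau\,b(n/\tau)+C_B\delta_n,$$

*then (2.21) is solvable, and its solution of least Euclidean norm satisfies $|\varepsilon_j|\le1/n$ for all $j$. The corresponding weights (2.20) are strictly positive in the ball. They are invariant under permutations and sign changes of the coordinates, and they define a method of order $2n$.*

*Remarks on Theorem B:* The weights are found by solving one linear least squares problem. Their positivity is part of the conclusion and requires no numerical test.

*Proof:* Put $\nu=n/\tau$ and $b=b(\nu)$, so that $1/(2\Gamma)\le\nu<\nu_*$. Constants may depend on $d$ and $\Gamma$, but not on $C_B$.

Apply the Gram-Schmidt process in $\ell^2(\mathbf Z)$ to the functions $x^me^{-x^2/2\tau}$, $0\le m\le2n$. We obtain orthonormal functions $f_m$, each a polynomial of degree $m$ times the Gaussian. In particular, $\|f_m\|\le1$. By (2.15) and (2.5), with $b_m=b(m/(2\tau))$,

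$$|f_m(x)|\le\tau^C\exp\Big(-c\,\frac{(x^2-\tau^2b_m^2)^{3/2}}{\tau|x|}\Big)\qquad(|x|>\tau b_m).\tag{2.22}$$

For $m=0$ this bound is immediate. The products

$$f_{\mathbf m}(x)=\prod_{i=1}^df_{m_i}(x_i),\qquad m_1+\dots+m_d\le2n,$$

are orthonormal in $\ell^2(\mathbf Z^d)$ and span the functions $Pw$ with $\deg P\le2n$. There are at most $(2n+1)^d$ of them.

*The sum outside the ball.* Let $j\in\mathbf Z^d$ with $|j|>\tau b$. By (2.3), $\sum_ib_{m_i}^2\le b^2$. So some coordinate satisfies

$$j_i^2-\tau^2b_{m_i}^2\ge(|j|^2-\tau^2b^2)/d.$$

We apply (2.22) to that factor and bound the others by $1$. Since $|j|^2-\tau^2b^2\ge|j|(|j|-\tau b)$ and $|j|\ge c\tau$, this gives

$$|f_{\mathbf m}(j)|\le\tau^C\exp\big(-c(|j|-\tau b)^{3/2}/\sqrt\tau\big).$$

For $|j|>R$, half of the exponent provides a factor $n^{-cC_B^{3/2}}$. The exponential of the other half has sum $O(\tau^d)$. Hence

$$\sum_{|j|>R}|f_{\mathbf m}(j)|\le n^{C-cC_B^{3/2}}.\tag{2.23}$$

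*The sum over the whole lattice.* We have $\tau\nu_*-n\ge2\nu_*C_B\log n$, so Lemma 2 gives $\tau\psi(\nu)\le-cC_B\log n$. Applying Lemma 4 with the degree bound $2n$, we get $|\mathcal E(f_m)|\le n^{C-cC_B}$ for every $m\le2n$. By (2.22), we also have $\sum_{j\in\mathbf Z}|f_m(j)|\le n^C$. The sum and the integral of $f_{\mathbf m}$ are both products of $d$ factors. Comparing them one factor at a time, for large $C_B$,

$$\Big|\sum_{j\in\mathbf Z^d}f_{\mathbf m}(j)-\int f_{\mathbf m}\Big|\le n^{C-cC_B}.\tag{2.24}$$

*The correction.* Define a vector $\mathbf r$ and a matrix $\mathbf G$ by

$$r_{\mathbf m}=\int f_{\mathbf m}-\sum_{|j|\le R}f_{\mathbf m}(j),\qquad G_{\mathbf m\mathbf m'}=\sum_{|j|\le R}f_{\mathbf m}(j)f_{\mathbf m'}(j).$$

By (2.23), (2.24) and orthonormality, we can fix $C_B$ so that every entry of $\mathbf r$ and of $\mathbf G-\mathbf I$ has modulus at most $n^{-d-2}$. For large $n$, it follows that $\|\mathbf G-\mathbf I\|_2\le1/2$, and that $\xi=\mathbf G^{-1}\mathbf r$ has Euclidean norm at most $1/n$.

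The numbers $\varepsilon_j=\sum_{\mathbf m}\xi_{\mathbf m}f_{\mathbf m}(j)$ satisfy $\sum_{|j|\le R}(1+\varepsilon_j)f_{\mathbf m}(j)=\int f_{\mathbf m}$ for every $\mathbf m$. This is (2.21). Moreover, $\sum_{|j|\le R}\varepsilon_j^2\le|\xi|^2\le n^{-2}$, and the solution of least norm obeys the same bound.

That solution is unique, so it inherits the symmetries of (2.21). In particular $p_{-j}=p_j$, and (1.2) also holds for the monomials of degree $2n+1$. This proves Theorem B.

Let $\gamma_{\min}(n,d)$ and $R_{\min}(n,d)$ be the infima of the scaling parameter and of the radius over all monotone methods of order $2n$ on $\mathbf Z^d$.

**Theorem C.** *For every fixed $d\ge1$, as $n\to\infty$,*

$$\gamma_{\min}(n,d)=\kappa n+O(\log n),\qquad R_{\min}(n,d)=\lambda n+O(n^{1/3}\log^{2/3}n),$$

*with $\kappa$ and $\lambda$ given by (2.10). One sequence of methods attains both estimates.*

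*Proof:* Apply Theorem B with $\Gamma=1$ and $\gamma=\kappa n+C_B\log n$. Since $\tau b(n/\tau)\le\tau b(\nu_*)=\lambda n+O(\log n)$, this gives both upper bounds with the same methods.

Summing the weights of a monotone method over $j_2,\dots,j_d$ gives a one-dimensional monotone method with the same order and the same $\gamma$, and with no larger radius. So Theorem A holds in every dimension, and it suffices to prove the lower bounds for $d=1$. The bound for $\gamma$ is (2.16). For the radius there are three cases.

If $\gamma>n$, then (1.2) gives

$$R^2\ge\frac{\sum p_jj^{2n}}{\sum p_jj^{2n-2}}=(2n-1)\tau>2n^2>\lambda^2n^2.$$

If $\kappa n\le\gamma\le n$, then $\nu=n/\tau\le\nu_*$, and $\tau b(\nu)=n\,b(\nu)/\nu\ge\lambda n$.

If $\gamma<\kappa n$, then $\tau b(\nu)\ge\tau b(\nu_*)\ge\lambda n-O(\log n)$, by (2.16).

In the last two cases, (2.17) gives $R\ge\lambda n-O(\delta_n)$. This proves Theorem C.

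These theorems have the following consequences.

1) The one-dimensional methods of Dilão and Sainhas have $n=N+1$ and $R\le N$. By (2.11), $\lambda>1$, so $R_{\min}(N+1,1)>N$ for large $N$. **The positivity hypothesis of their Theorem A therefore fails for every sufficiently large odd $N$**, whichever positive root is taken for $\gamma_N$. The excess $(\lambda-1)n$ is less than one lattice spacing for $n\le60$, so this is consistent with their tests up to $N=23$.

2) For large $n$, the centered $(2n+1)$-point method of order $2n$ in Chin [2013] has a negative weight for every $\gamma>0$. Widening the stencil by $o(n)$ points cannot restore monotonicity at that order.

3) A lattice Boltzmann model with non negative weights that reproduces the Maxwellian moments up to rank $2n$ has squared speed of sound at least $2\kappa n-O(\log n)$, in lattice units. Its largest speed is at least $\lambda n-O(\delta_n)$. Both bounds are attained in every dimension.

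## 3 - Conclusions

We have determined the asymptotic region of the parameters $(\gamma,R)$ in which an explicit method for diffusion can have order $2n$ and obey the maximum principle. The smallest time step and the smallest stencil occur together, at

$$\frac{D\Delta t}{(\Delta x)^2}\sim\kappa n,\qquad R\sim\lambda n,\qquad\kappa\approx0.0914,\quad\lambda\approx1.016.$$

Dilão and Sainhas found at low orders that the same scaling parameter can be used in one, two and three dimensions. Theorem C shows that, to leading order, both optimal scales are independent of the dimension. Their one-dimensional stencils eventually lose positivity. Asymptotically, an increase of about $1.6\%$ in width is necessary, and with the weights of Theorem B it is sufficient.

The results are asymptotic. We have not computed $n_0$, or the first $N$ for which a negative weight appears, and a negative weight does not by itself imply instability. The weights of Theorem B have the full symmetry of the lattice, but need not depend on $|j|$ alone, as the multidimensional weights of Dilão and Sainhas do. For that smaller class, with $d\ge2$, only our lower bounds are established. Finally, the order considered here is that of the diffusion step. In a reaction-diffusion simulation, the total error also depends on the discretization of the kinetics.
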